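# Cut rules and duality for compact bitopological spaces, without coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zhang proved that d-spectral spaces are dual to d-lattices satisfying the finitary cut rules. Equivalently, these rules characterise spatiality for compact d-frames with coherent components. We remove the coherence hypothesis: an arbitrary compact d-frame satisfies the cut rules if and only if it is derived from a biframe. We then give an exact criterion for the classes of components over which the rules characterise spatiality. This yields a duality covering all stably compact and all countably presented components. Counterexamples show that compactness cannot be dropped and that the countability bound is optimal.

## 1. Introduction

We work in ZFC. A *d-frame* $\mathcal L=(A,B,\mathrm{con},\mathrm{tot})$ consists of two frames $A,B$, its *components*, and subsets $\mathrm{con},\mathrm{tot}\subseteq A\times B$ such that:

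- con is a lower set closed under directed joins, and tot is an upper set;
- each of them contains $(1,0)$ and $(0,1)$, and together with $(a,b),(a',b')$ contains $(a\vee a',b\wedge b')$ and $(a\wedge a',b\vee b')$;
- (con–tot) if $(a,b)\in\mathrm{con}$, then $(a',b)\in\mathrm{tot}$ implies $a\le a'$, and $(a,b')\in\mathrm{tot}$ implies $b\le b'$.

Homomorphisms are pairs of frame maps preserving con and tot. A d-frame is *compact* if tot is Scott open. Its components are then compact, since $(a,0)\in\mathrm{tot}$ only for $a=1$, and symmetrically. The (finitary) *cut rules* are

$$
\begin{aligned}
(\mathrm{cut_{con}})\quad &(x\wedge a,y),\,(x,y\wedge b)\in\mathrm{con},\ \ (a,b)\in\mathrm{tot}\ \Longrightarrow\ (x,y)\in\mathrm{con},\\
(\mathrm{cut_{tot}})\quad &(x\vee a,y),\,(x,y\vee b)\in\mathrm{tot},\ \ (a,b)\in\mathrm{con}\ \Longrightarrow\ (x,y)\in\mathrm{tot}.
\end{aligned}
$$

A *biframe* [BBH] is a frame $M$ with two subframes $A,B$ that together generate it. It is *compact* if $M$ is. Its *derived d-frame* has $\mathrm{con}=\{(a,b):a\wedge b=0\}$ and $\mathrm{tot}=\{(a,b):a\vee b=1\}$. The derived d-frame satisfies the cut rules by distributivity, and is compact if $M$ is.

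A bitopological space $(X,\tau_+,\tau_-)$ gives the biframe $(\tau_+\vee\tau_-,\tau_+,\tau_-)$, whose derived d-frame is written $\mathrm{d}\mathcal OX$. The space is *compact* if $\tau_+\vee\tau_-$ is. By Alexander's subbase lemma, this holds exactly when $\mathrm{d}\mathcal OX$ is compact.

A *d-point* of $\mathcal L$ is a pair of frame maps $p:A\to2$, $p':B\to2$ with $p(a)\wedge p'(b)=0$ on con and $p(a)\vee p'(b)=1$ on tot. The d-points form a bitopological space $\operatorname{dpt}\mathcal L$. One calls $\mathcal L$ *spatial* if the canonical map $\mathcal L\to\mathrm{d}\mathcal O\operatorname{dpt}\mathcal L$ is an isomorphism, and $X$ *d-sober* if $X\to\operatorname{dpt}\mathrm{d}\mathcal OX$ is bijective. Jung and Moshier [JM] showed that $\mathrm{d}\mathcal O$ and dpt give a dual equivalence between d-sober spaces and spatial d-frames. The problem is to recognise spatial d-frames algebraically.

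### Previous results

1. Compact regular d-frames are spatial (Jung and Moshier [JM]).
2. A finite d-frame is spatial if and only if it satisfies the cut rules (Klinke [K, Theorem 3.2.6]).
3. The d-frame of ideals of a d-lattice is spatial if and only if the d-lattice satisfies the cut rules. Hence such d-lattices are dual to *d-spectral spaces*, the compact d-sober spaces whose two topologies are coherent frames. This is due to Yang and Zhang [YZ], who report that Y. Meng obtained the duality independently.

To my knowledge, (3) is the strongest known characterisation by cut rules. In all three results the components are stably compact frames. The finitary biframes of Suarez [S] and the 2-frames of Goubault-Larrecq [GL3] take a different route, replacing con and tot by richer structure.

### New results

Write $i,j$ for the injections into the frame coproduct $A\oplus B$, and put
$$a\otimes b=i(a)\wedge j(b),\qquad a\odot b=i(a)\vee j(b).$$
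Let $M(\mathcal L)$ be the quotient of $A\oplus B$ by the relations $a\otimes b=0$ for $(a,b)\in\mathrm{con}$ and $a\odot b=1$ for $(a,b)\in\mathrm{tot}$. This is the usual patch construction (cf. [JM, K]). Its points are exactly the d-points of $\mathcal L$.

The first theorem makes no assumption on the components.

**Theorem A.** *Let $\mathcal L$ be a compact d-frame and $M=M(\mathcal L)$.*

1. *$M$ is compact, and the canonical maps $A\to M$ and $B\to M$ are injective.*
2. *$\mathcal L$ satisfies $\mathrm{cut_{con}}$ if and only if $\mathrm{con}=\{(a,b):a\otimes b=0\text{ in }M\}$.*
3. *$\mathcal L$ satisfies $\mathrm{cut_{tot}}$ if and only if $\mathrm{tot}=\{(a,b):a\odot b=1\text{ in }M\}$.*

*Hence a compact d-frame is derived from a biframe if and only if it satisfies the cut rules. The category of these d-frames is equivalent to a full coreflective subcategory of compact biframes.*

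For a filter $\mathcal F$ in a frame $N$, let $N/\mathcal F$ be the quotient by the relations $f=1$, $f\in\mathcal F$. Call $N$ **K-spatial** if $N/\mathcal F$ is spatial for every Scott-open filter $\mathcal F$.

**Theorem B.** *Let $A,B$ be compact frames.*

1. *If $A\oplus B$ is K-spatial, then every compact d-frame with components $A,B$ that satisfies the cut rules is spatial.*
2. *Otherwise, some compact d-frame with components $A\times2,\ B\times2$ satisfies the cut rules and is not spatial.*

*Thus, if $\mathcal K$ is a class of compact frames closed under adding an isolated point ($A\mapsto A\times2$), the cut rules characterise spatiality for compact d-frames with components in $\mathcal K$ if and only if $A\oplus B$ is K-spatial for all $A,B\in\mathcal K$.*

Call a frame **σ-coherent** if it is a quotient of a coherent frame, of any size, by countably many relations. Call it **σ-stable** if it is a retract of a σ-coherent frame. Stably compact frames, countably based continuous frames and topologies of quasi-Polish spaces are all σ-stable (Section 5).

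**Theorem C.** *A compact d-frame with σ-stable components is spatial if and only if it satisfies the cut rules. Hence $\mathrm{d}\mathcal O$ and $\operatorname{dpt}$ give a dual equivalence between*

- *compact d-sober spaces whose two topologies are σ-stable, with all bicontinuous maps, and*
- *compact d-frames with σ-stable components satisfying the cut rules.*

The duality of [YZ] is the restriction to coherent components and to maps preserving compact elements.

**Theorem D.** *There are non-spatial d-frames satisfying the cut rules of each of the following kinds.*

1. *Compact, with $B$ the four-element Boolean algebra and $A$ an algebraic frame presented by $\aleph_1$ generators and $\aleph_1$ relations.*
2. *Compact, with both components second-countable topologies.*
3. *Non-compact, with both components the topology of Cantor space. This example also satisfies the infinitary cut rules, yet it is not derived from any biframe.*

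## 2. Tools

A *preframe map* preserves finite meets, including $1$, and directed joins. Every element of $A\oplus B$ is a join of elements $a\otimes b$. By distributivity, it is also a directed join of finite meets of elements $a\odot b$.

We use three standard facts, in which $E$ is any frame. For general background see [J1, PP].

- **(F1)** [JT] A map $A\times B\to E$ preserving all joins in each variable has the form $g(a\otimes b)$ for a join-preserving $g:A\oplus B\to E$.
- **(F2)** [JV] A map $A\times B\to E$ that is a preframe map in each variable has the form $h(a\odot b)$ for a unique preframe map $h:A\oplus B\to E$.
- **(F3)** If $\mathcal G$ is a Scott-open filter in a frame and $w\notin\mathcal G$, then some point sends $w$ to $0$ and all of $\mathcal G$ to $1$. Indeed, an element above $w$ that is maximal outside $\mathcal G$ is prime.

Let $N$ be a frame, $c\in N$, and $\mathcal F$ a filter. The quotient by $c=0$ and $f=1$ ($f\in\mathcal F$) is an intersection of one closed sublocale and a family of open ones:
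$$M=\{w\in N:\ c\le w,\ \ (f\to w)=w\text{ for all }f\in\mathcal F\}.$$
The quotient map $q$ sends $w$ to the least element of $M$ above $w$. Meets in $M$ are those of $N$, and joins are obtained by applying $q$ to joins in $N$. In particular, $M$ is compact whenever $q^{-1}(1)$ is Scott open.

**Lemma 2.1.** *Let $h:N\to E$ be a preframe map with $h(f)=1$ for all $f\in\mathcal F$ and $h(w\vee c)=h(w)$ for all $w$. Then $hq=h$.*

*Proof.* Put $w_0=w\vee c$ and $w_{\xi+1}=\bigvee_{f\in\mathcal F}(f\to w_\xi)$, and take joins at limit ordinals. All these joins are directed. The sequence increases, and by induction it stays below $q(w)$. Its eventual value lies in $M$, so equals $q(w)$.

For $f\in\mathcal F$ and any $v$,
$$h(v)\le h(f\to v)=h\bigl(f\wedge(f\to v)\bigr)\le h(v).$$
So $h(w_\xi)=h(w)$ for every $\xi$, by induction. ∎

If $\mathcal F$ is Scott open, take $c=0$ and let $h$ be the characteristic function of $\mathcal F$. The lemma gives $q^{-1}(1)=\mathcal F$, so $N/\mathcal F$ is compact.

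## 3. Proof of Theorem A

Fix a compact d-frame $\mathcal L$. Put
$$N=A\oplus B,\qquad c=\bigvee\{a\otimes b:(a,b)\in\mathrm{con}\},$$
and let $\mathcal F$ be the filter generated by $\{a\odot b:(a,b)\in\mathrm{tot}\}$. Then $q:N\to M=M(\mathcal L)$ is the quotient described in Section 2.

**Lemma 3.1.** *Let $h:N\to E$ be a preframe map and $H(x,y)=h(x\odot y)$. Suppose that*
$$H(x\vee a,y)\wedge H(x,y\vee b)\le H(x,y)\tag{$*$}$$
*for all $x,y$ and all $(a,b)\in\mathrm{con}$. Then $h(w\vee c)=h(w)$ for all $w$.*

*Proof.* Let $(a,b)\in\mathrm{con}$. We have
$$(x\odot y)\vee(a\otimes b)=\bigl((x\vee a)\odot y\bigr)\wedge\bigl(x\odot(y\vee b)\bigr).$$
By $(*)$ and monotonicity, the preframe map $w\mapsto h(w\vee(a\otimes b))$ agrees with $h$ on every $x\odot y$. It therefore equals $h$. Iterating, $h(w\vee d)=h(w)$ for every finite join $d$ of such elements $a\otimes b$. Finally, $c$ is the directed join of these $d$. ∎

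The next lemma is the main step. It replaces the extension of prime filters in [YZ], since our components need not have enough points. It uses neither cut rule.

**Lemma 3.2.** *Let $e:A\to E$ be a frame map into a complete Boolean algebra. There is a preframe map $h:N\to E$ with $hq=h$ and $hi=e$.*

*Proof.* Call $(a,b,a')$ a *witness* for $y\in B$ if $(a,b)\in\mathrm{con}$ and $(a',y\vee b)\in\mathrm{tot}$. Its *value* is $e(a)\wedge\neg e(a')$. Let $t(y)$ be the join of the values of all witnesses for $y$. The map $t:B\to E$ is monotone, and has the following properties.

(i) *$t(1)=1$ and $t(0)=0$.* The triple $(1,0,0)$ witnesses $1$. Any witness for $0$ has $a\le a'$ by (con–tot), and so has value $0$.

(ii) *$t$ preserves directed joins.* Since tot is Scott open, a witness for a directed join is a witness for one of its members.

(iii) *$t$ preserves binary meets.* Let $(a_k,b_k,a_k')$ witness $y_k$, for $k=1,2$. Then
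$$(a_1\wedge a_2,\ b_1\vee b_2)\in\mathrm{con},\qquad \bigl(a_1'\vee a_2',\ (y_1\vee b_1)\wedge(y_2\vee b_2)\bigr)\in\mathrm{tot}.$$
Also $(y_1\vee b_1)\wedge(y_2\vee b_2)\le(y_1\wedge y_2)\vee b_1\vee b_2$. So $(a_1\wedge a_2,\ b_1\vee b_2,\ a_1'\vee a_2')$ witnesses $y_1\wedge y_2$. Its value is the meet of the two values. Distributivity gives $t(y_1)\wedge t(y_2)\le t(y_1\wedge y_2)$.

(iv) *If $(x,y)\in\mathrm{tot}$, then $e(x)\vee t(y)=1$.* Indeed, $(1,0,x)$ witnesses $y$.

(v) *If $(a,b)\in\mathrm{con}$, then $e(a)\wedge t(y\vee b)\le t(y)$.* Indeed, if $(a_1,b_1,a_1')$ witnesses $y\vee b$, then $(a\wedge a_1,\ b\vee b_1,\ a_1')$ witnesses $y$.

By (i)–(iii), $H(x,y)=e(x)\vee t(y)$ is a preframe map in each variable. Let $h$ be its extension from (F2). By (iv), $h$ is $1$ on $\mathcal F$. By (v), for $(a,b)\in\mathrm{con}$,
$$H(x\vee a,y)\wedge H(x,y\vee b)=e(x)\vee\bigl((e(a)\vee t(y))\wedge t(y\vee b)\bigr)\le e(x)\vee t(y).$$
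Lemmas 3.1 and 2.1 now give $hq=h$. Finally, $h(i(x))=H(x,0)=e(x)$ by (i). ∎

We can now prove Theorem A.

**Injectivity.** Suppose $qi(x)\le qi(u)$. The sublocale $E=\{z\to u:z\in A\}$ is a complete Boolean algebra with bottom $u$ and quotient map $e(z)=(z\to u)\to u$ [PP, Chapter III]. For the map $h$ of Lemma 3.2,
$$x\le e(x)=hqi(x)\le hqi(u)=e(u)=u.$$
So $qi$ is injective, and by symmetry so is $qj$.

**Compactness.** The characteristic function of tot is a preframe map in each variable. Let $h_0:N\to2$ be its extension. Every element of $N$ is a directed join of finite meets of elements $a\odot b$, so $h_0^{-1}(1)=\mathcal F$. In particular, *$\mathcal F$ is Scott open*.

The preframe map $h_1(w)=h_0(w\vee c)$ satisfies the hypotheses of Lemma 2.1. So $q(w)=1$ implies $h_1(w)=1$. Conversely, $h_1(w)=1$ gives $w\vee c\in\mathcal F$, whence $q(w)=1$. Thus $q^{-1}(1)=h_1^{-1}(1)$ is Scott open, and $M$ is compact. This proves (1).

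**Totality.** The rule $\mathrm{cut_{tot}}$ is precisely $(*)$ for $h_0$. If it holds, then $h_1=h_0$ by Lemma 3.1. Hence $q(a\odot b)=1$ if and only if $(a,b)\in\mathrm{tot}$.

**Consistency.** The characteristic function of the complement of con preserves all joins in each variable. Its extension from (F1) vanishes at $c$. Hence
$$x\otimes y\le c\iff(x,y)\in\mathrm{con}.$$
Assume $\mathrm{cut_{con}}$, and let $(a,b)\in\mathrm{tot}$. If $x\otimes y\le(a\odot b)\to c$, then $(x\wedge a)\otimes y\le c$ and $x\otimes(y\wedge b)\le c$. The rule gives $x\otimes y\le c$. Therefore $((a\odot b)\to c)=c$.

The elements $f$ with $(f\to c)=c$ form a filter, so $c\in M$, and $c$ is the bottom of $M$. Thus $x\otimes y$ vanishes in $M$ if and only if $(x,y)\in\mathrm{con}$.

The converse implications in (2) and (3) follow from distributivity in $M$.

**The categories.** By (1), $(M,A,B)$ is a compact biframe. By the presentation of $M$, biframe maps out of it correspond naturally to d-frame maps from $\mathcal L$ to the derived d-frame of the target. So $M(-)$ is left adjoint to taking the derived d-frame of a compact biframe. By (1)–(3), the unit is an isomorphism exactly when the cut rules hold. Since every derived d-frame satisfies these rules, the last assertions follow. ∎

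*Credit.* The cut rules play the role of the two mixed axioms of the Vietoris locale. The treatment of (2) and (3) is modelled on Johnstone's description of its points as compact semifitted sublocales [J2].

## 4. Proof of Theorem B

**(1)** The filter $\mathcal F$ of Section 3 is Scott open, so $N/\mathcal F$ is spatial. Its closed quotient $M$ is then spatial too. Thus $M$ is the topology of $\operatorname{pt}M$, whose underlying set is $\operatorname{dpt}\mathcal L$. Theorem A now says that $\mathcal L\to\mathrm{d}\mathcal O\operatorname{dpt}\mathcal L$ is bijective on both components and reflects con and tot.

**(2)** Let $\mathcal F$ be a Scott-open filter of $N=A\oplus B$ such that $N/\mathcal F$ is not spatial. There are $u,v\in N$ with $u\not\le v$ in $N/\mathcal F$ such that no point $\pi$ of $N$ satisfies
$$\pi(u)=1,\qquad\pi(v)=0,\qquad\pi(f)=1\ \text{ for all }f\in\mathcal F.\tag{$\dagger$}$$
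Let $r:N\to R$ be the quotient by $v=0$ and $f=1$ ($f\in\mathcal F$). It is a closed quotient of the compact frame $N/\mathcal F$, so $R$ is compact. Since $r(u)\ne0$, we can choose $x\otimes y\le u$ with $r(x\otimes y)\ne0$.

The frames $A$ and $B$ are nontrivial, so we may regard $2$ as a subframe of each. Embed $A\times2$ and $B\times2$ in the compact frame $R\times A\times B$ by
$$(a,\varepsilon)\mapsto(ri(a),\,a,\,\varepsilon),\qquad(b,\delta)\mapsto(rj(b),\,\delta,\,b).$$
The two images generate a compact biframe. Its derived d-frame $\mathcal L'$ is compact and satisfies the cut rules. Moreover,
$$((a,0),(b,0))\in\mathrm{con}\iff r(a\otimes b)=0,$$
$$((a,1),(b,1))\in\mathrm{tot}\iff r(a\odot b)=1.$$

Suppose that $\mathcal L'$ is spatial. Then some d-point $(p,p')$ has $p(x,0)=p'(y,0)=1$. It follows that $p(1,0)=p'(1,0)=1$, so $p$ and $p'$ factor through the projections to $A$ and $B$. They therefore define a point $\pi$ of $N$, and $\pi(u)=1$.

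The element $v$ is a join of elements $a\otimes b$ killed by $r$. So $\pi(v)=0$ by the first equivalence. Since $\mathcal F$ is Scott open, each $f\in\mathcal F$ lies above a finite meet of elements $a\odot b\in\mathcal F$. So $\pi(f)=1$ by the second equivalence. Thus $\pi$ satisfies $(\dagger)$, a contradiction. ∎

## 5. The duality

**Proposition 5.1.** *The class of σ-stable frames is closed under binary coproducts, quotients by countably many relations, and quotients by Scott-open filters. Every σ-stable frame is spatial, and hence K-spatial.*

*Proof.* Coherent frames are the ideal frames $\operatorname{Idl}D$ of bounded distributive lattices. The functor Idl is left adjoint to the forgetful functor from frames to bounded distributive lattices, so it preserves colimits. We identify $d\in D$ with its principal ideal.

*Coproducts.* A coproduct of two coherent frames is coherent. Taking the union of the two sets of relations gives the claim for σ-coherent frames. Functoriality of $\oplus$ extends it to retracts.

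For the quotients, let $s:L\to L'$ and $r:L'\to L$ be frame maps with $rs=\mathrm{id}$. Let $\rho:\operatorname{Idl}D\to L'$ be the quotient by a countable set $R$ of relations.

*Countably many relations.* If $T$ is a countable set of relations on $L$, then $s$ and $r$ exhibit $L/T$ as a retract of $L'/s(T)$. The latter is σ-coherent.

*Scott-open filters.* Let $\mathcal F\subseteq L$ be a Scott-open filter. Then $\mathcal F'=r^{-1}(\mathcal F)$ is a Scott-open filter containing $s(\mathcal F)$. So $L/\mathcal F$ is a retract of $L'/\mathcal F'$.

Put $G=\{d\in D:\rho(d)\in\mathcal F'\}$. By Scott-openness, every member of $\mathcal F'$ lies above some $\rho(d)$ with $d\in G$. Hence $L'/\mathcal F'$ is obtained from $\operatorname{Idl}D$ by imposing $d=1$ for $d\in G$, and then $R$. The first step gives the ideal frame of the corresponding lattice quotient of $D$. So $L'/\mathcal F'$ is σ-coherent.

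*Spatiality.* We use the Rasiowa–Sikorski argument (cf. [H]). Subframes of spatial frames are spatial, so it suffices to treat $L'$. Given $u\not\le v$ in $L'$, we may add the relation $v=0$. It is therefore enough to find, for $u\neq0$, a point sending $u$ to $1$.

List the relations as inequalities $I_n\le J_n$ between ideals, for $n\in\mathbb N$. Choose $d_0\in D$ with $0\ne\rho(d_0)\le u$. Given $d_n$ with $\rho(d_n)\neq0$, proceed as follows.

- If $\rho(d_n)\wedge\rho(J_n)\ne0$, choose $d_{n+1}\in J_n$ with $d_{n+1}\le d_n$ and $\rho(d_{n+1})\ne0$.
- Otherwise put $d_{n+1}=d_n$.

Some prime filter $P$ of $D$ contains every $d_n$ and misses the ideal $\{d:\rho(d)=0\}$. If $d\in P\cap I_n$, then
$$0\ne\rho(d_n\wedge d)\le\rho(d_n)\wedge\rho(J_n),$$
so $d_{n+1}\in P\cap J_n$. The point of $\operatorname{Idl}D$ given by $P$ therefore respects all the relations. It induces a point of $L'$ sending $u$ to $1$. ∎

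**Proof of Theorem C.** Spatial d-frames satisfy the cut rules. The converse follows from Proposition 5.1 and Theorem B(1). Now restrict the Jung–Moshier duality, using that $X$ is compact exactly when $\mathrm{d}\mathcal OX$ is. ∎

### Which frames are covered

A stably compact frame $L$ is a retract of $\operatorname{Idl}L$, via $a\mapsto\{x:x\ll a\}$ and the join map [J1, VII.4]. Free frames are coherent, so countably presented frames are σ-coherent. These are exactly the topologies of quasi-Polish spaces [H, dB], and they include all countably based continuous frames [dB, Theorem 44]. The two components of a d-frame may be of different kinds.

### Recovering the theorem of Yang and Zhang

A d-lattice $\mathcal D$ is defined like a d-frame, with bounded distributive lattices as components and no condition on directed joins. In $\operatorname{Idl}\mathcal D$, a pair of ideals $(I,J)$ is consistent if $I\times J\subseteq\mathrm{con}$, and total if $I\times J$ meets tot. Up to isomorphism, these are exactly the compact d-frames with coherent components: restrict con and tot to compact elements.

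The cut rules pass from $\operatorname{Idl}\mathcal D$ to $\mathcal D$ via principal ideals. They also pass back. For $\mathrm{cut_{con}}$, fix a total pair $(a,b)\in I\times J$ and apply the rule elementwise. For $\mathrm{cut_{tot}}$, enlarge the pairs witnessing the two totality premises to the form $(x\vee a,y)$ and $(x,y\vee b)$, and apply the rule in $\mathcal D$.

So Theorem C contains the spatiality theorem of [YZ]. Restricting to homomorphisms that preserve compact elements gives their duality.

### Relation to powerdomains

Let $Y$ be a sober space with K-spatial topology, $K\subseteq Y$ compact saturated, and $C\subseteq Y$ closed. If $U\cap C$ is dense in $C$ for every open $U\supseteq K$, then $K\cap C$ is dense in $C$. Indeed, in Section 2 take $c=Y\setminus C$ and let $\mathcal F$ be the filter of open neighbourhoods of $K$. The quotient is spatial, has bottom $c$, and has $K\cap C$ as its set of points.

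This density property was proved separately for weakly Hausdorff spaces, which include the stably compact ones [GL1], and for quasi-Polish spaces [dBK, GL2]. Those results are point-set antecedents of two cases of Proposition 5.1.

## 6. The spaces concretely

A *lens* is the intersection of a closed set and a compact saturated set. We allow it to be empty.

**Proposition 6.1.** *Up to homeomorphism, the compact d-sober spaces are exactly the lenses $X\subseteq X_+\times X_-$, with $X_\pm$ sober, that project onto both factors. Here $\tau_\pm$ is induced by the projection to $X_\pm$, and so is isomorphic to the topology of $X_\pm$.*

*Proof.* Let $X=C\cap K$ be such a lens. It is compact. By sobriety, every d-point of $\mathrm{d}\mathcal OX$ is given by some $z=(z_+,z_-)\in X_+\times X_-$. If $z\notin C$, an open rectangle around $z$ misses $X$, so $z$ violates a consistent pair. If $z\notin K$, then $K$ misses $\overline{\{z_+\}}\times\overline{\{z_-\}}$. The complements of these two closures then give a total pair violated by $z$. Hence $z\in X$, and $X$ is d-sober.

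Conversely, let $X$ be compact and d-sober. Apply Section 3 to $\mathrm{d}\mathcal OX$ and put $X_\pm=\operatorname{pt}\tau_\pm$. Inside $\operatorname{pt}N=X_+\times X_-$,
$$X=\{\pi:\pi(c)=0\}\cap\{\pi:\pi(f)=1\text{ for all }f\in\mathcal F\}.$$
The first set is closed. The second is saturated, and it is compact by (F3), since $\mathcal F$ is Scott open.

For surjectivity, let $p\in X_+$ and $u=\bigvee p^{-1}(0)$. Lemma 3.2 with $e=p$ gives $h:N\to2$ with $hq=h$ and $hi=p$. The set $\{m\in M:h(m)=1\}$ is a Scott-open filter of $M$. It contains $qi(a)$ whenever $p(a)=1$, and omits $qi(u)$. By (F3), some point $\pi$ of $M$ has $\pi qi=p$. The other projection is symmetric. ∎

The spaces in Theorem C are therefore the lenses of this kind whose two factors have σ-stable topologies. For example, every closed subset of $[0,1]^2$ projecting onto both factors is one, and none of these is d-spectral.

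Another example is $Y\times Y$, where $Y$ is Baire space with a bottom point adjoined, a compact quasi-Polish space. Its two topologies are not continuous frames, so it is not even a retract of a d-spectral space.

## 7. Proof of Theorem D

**(1)** Let $P$ be the disjoint union of the set of finite subsets of $\omega_1$ and the set $W$ of finite sequences in $\omega_1$. Order subsets by inclusion and sequences by extension. For a subset $S$ and a sequence $s$, put $S\le s$ when $S\subseteq\operatorname{ran}s$. The frame $A_0$ of upper sets of $P$ is compact, because $P$ has a least element. Its points correspond to the directed lower sets $I\subseteq P$, where $I$ sends $U$ to $1$ when $I\cap U\neq\emptyset$.

Let $\mathcal F$ consist of the upper sets not contained in $W$. It is a Scott-open filter, because the finite subsets form a directed set. A finite subset has a common upper bound with every element of $P$. Hence $(f\to\emptyset)=\emptyset$ for all $f\in\mathcal F$. So $\emptyset$ is the bottom of $A_0/\mathcal F$, and $W$ is nonzero there.

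Suppose that a point $I$ of $A_0/\mathcal F$ sends $W$ to $1$. Then $I$ contains a sequence and every singleton $\{\alpha\}$. By directedness, every $\alpha<\omega_1$ occurs in some sequence in $I$. But the sequences in $I$ form a chain under extension, so only countably many ordinals occur in them. This is a contradiction.

Thus $A_0\cong A_0\oplus2$ is not K-spatial. Theorem B(2) gives an example with components $A_0\times2$ and $2\times2$. The first is the frame of upper sets of a poset of size $\aleph_1$. It is therefore algebraic, and it is presented by generators $g_p={\uparrow}p$ and the $\aleph_1$ relations
$$1=\bigvee_p g_p,\qquad g_p\wedge g_{p'}=\bigvee_{r\ge p,p'}g_r.$$

So "coherent" in the theorem of Yang and Zhang cannot be weakened to "algebraic". Likewise, "countably many relations" in Theorem C cannot be weakened to "$\aleph_1$ relations".

**(2)** Let $A_0$ be the topology $\mathcal O\mathbb Q$ with a new top element. It is the topology of a compact second-countable space, namely $\mathbb Q$ with a bottom point adjoined. The frame $A_0\oplus A_0$ is compact [J1, III.1], so $\{1\}$ is a Scott-open filter. It is not spatial, because its open quotient $\mathcal O\mathbb Q\oplus\mathcal O\mathbb Q$ is not spatial [J1, II.2.14]. Apply Theorem B(2).

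**(3)** The infinitary cut rules of [JM] are the following rule and its mirror image:

> If $(x,\ y\vee\bigvee_k b_k)\in\mathrm{tot}$, and for every $k$ both $(x\vee a_k,\ y)\in\mathrm{tot}$ and $(a_k,b_k)\in\mathrm{con}$, then $(x,y)\in\mathrm{tot}$.

They hold in every derived d-frame and include $\mathrm{cut_{tot}}$.

Let $A=B$ be the topology of Cantor space $Z$. Define
$$(a,b)\in\mathrm{con}\iff a\times b=\emptyset,\qquad(a,b)\in\mathrm{tot}\iff(Z\setminus a)\times(Z\setminus b)\text{ is finite}.$$
The closure axioms are immediate. For (con–tot), let $(a,b)\in\mathrm{con}$ and $(a',b)\in\mathrm{tot}$. Either $a=\emptyset$, or $b=\emptyset$ and hence $a'=Z$. In both cases $a\subseteq a'$. The other half is symmetric.

If $x,y$ are nonempty and $(a,b)\in\mathrm{tot}$, the infinite set $x\times y$ meets $a\times Z$ or $Z\times b$. This proves $\mathrm{cut_{con}}$. In the infinitary rule, either some $a_k$ is empty or all $b_k$ are empty. In both cases the conclusion is one of the premises. The mirror rule holds by symmetry.

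Suppose that this d-frame is derived from a biframe. Choose distinct points $z_n\to z$, all different from $z$. Let $b=Z\setminus\{z\}\in B$, and in $A$ put
$$a=Z\setminus\{z,z_0,z_1,\dots\},\qquad a_n=a\cup\{z_0,\dots,z_n\},\qquad g_n=Z\setminus\{z_0,\dots,z_n\}.$$
In the biframe, $g_n\vee b=1$ and $a_n\wedge g_n=a$, so $a_n\le a\vee b$. The element $\bigvee_n a_n$ is $Z\setminus\{z\}\in A$, which forms a total pair with $b$. Hence $a\vee b=1$. But $(a,b)\notin\mathrm{tot}$, a contradiction. In particular, the d-frame is not spatial. ∎
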